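\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Grothendieck--Serre for smooth projective schemes]
{A short proof of the Grothendieck--Serre conjecture for bundles on
smooth projective schemes over a DVR}
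\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a reductive group scheme over a mixed characteristic DVR $A$.
Guo and Panin proved that a generically trivial principal $\bG$-bundle on a
smooth projective $A$-scheme is Zariski semi-locally trivial. We give a short
proof that assumes no other case of the Grothendieck--Serre conjecture. Its main
step is to pull a bundle on the projective line back along a rational function
having a fibre over which $\bG$ splits. The proof needs no presentation theorem,
no reduction to simply connected groups, no Whitehead groups and no
Bruhat--Tits theory.
\end{abstract}

\maketitle

\section{Main results}\label{s:main}

Reductive group schemes are understood in the sense of
\cite[Exp.~XIX, 2.7]{SGA3}, so their fibres are connected. A \emph{$\bG$-bundle}
is a right $\bG$-torsor for the \'etale topology. According to the conjecture of
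Grothendieck and Serre, a bundle under a reductive group scheme over a regular
local ring is trivial as soon as it is generically trivial. The surveys
\cite{P1} and \cite{C2} describe the history of the problem.

For rings containing a field the conjecture was settled in \cite{FP} and
\cite{P2}. For unramified rings of mixed characteristic it was proved for
quasi-split groups in \cite{C1}, for constant groups in \cite{GL} and \cite{PS2},
for totally isotropic groups in \cite{CF}, and recently for all groups in
\cite{L}. Our purpose is a simpler proof of the main theorem of \cite{GP1}. We
fix the following notation:

\smallskip\noindent
$A$ is a discrete valuation ring of mixed characteristic;\\
$V=\Spec A$, and $v\in V$ is the closed point;\\
$R$ is a regular semi-local domain and $U=\Spec R$;\\
a subscript $u$ denotes the fibre over a closed point $u\in U$.

\begin{thm}[Guo--Panin]\label{th:main}
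Let $\bG$ be a reductive $A$-group scheme and let $X$ be an irreducible smooth
projective $V$-scheme of relative dimension $d\geq1$. Let $\cG$ be a $\bG$-bundle
over $X$ that is trivial at the generic point. Then $\cG$ is trivial over the
semi-local ring of any finite set of points of $X$.
\end{thm}

As in all proofs descending from \cite{CTO}, \cite{PSV} and \cite{FP}, we move the
bundle first to a relative curve and then to the projective line. This takes the
form of two statements, the first of which is deduced from the second.

\begin{thm}[Triviality along sections]\label{th:sections}
Let $\bG$ be a reductive $U$-group scheme and let $X$ be a smooth projective
$U$-scheme of pure relative dimension $d\geq1$. Let $\cG$ be a $\bG$-bundle over
$X$ that is trivial over an open subscheme $W$, with $W_u$ dense in $X_u$ for every
closed point $u\in U$. Then $x^*\cG$ is trivial for every section $x\colon U\to X$.
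\end{thm}

\begin{thm}[Weak homotopy invariance]\label{th:line}
Let $\bG$ be a reductive $U$-group scheme and let $\cE$ be a $\bG$-bundle over
$\PP^1_U$. Then $\cE|_{0\times U}\cong\cE|_{\infty\times U}$.
\end{thm}

We also use two classical theorems. They are quoted without proof in \cite{GP1}.
We include short proofs, both based on one lemma. For a line bundle $\mathcal L$ and
a cocharacter $\lambda\colon\Gm\to\bG$, write $\lambda_*\mathcal L$ for the
$\bG$-bundle induced from the $\Gm$-bundle of generators of $\mathcal L$.

\begin{thm}[Gille \cite{Gi}]\label{th:gille}
Let $\bG$ be a reductive group over a field $k$. A $\bG$-bundle over $\PP^1_k$ that
is trivial at a rational point is isomorphic to $\lambda_*\cO(1)$ for some
cocharacter $\lambda$ of $\bG$ defined over $k$.
\end{thm}

\begin{thm}[Nisnevich \cite{N}, Guo \cite{Gu}]\label{th:dedekind}
Let $D$ be a semi-local Dedekind domain whose fraction field $L$ has characteristic
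zero, and let $\bG$ be a reductive $D$-group scheme. A $\bG$-bundle $\cG$ over $D$
that is trivial over $L$ is trivial.
\end{thm}

\begin{rem}\label{rem:compare}
Theorem~\ref{th:line} is due to Panin and Stavrova \cite{PS1} and was reproved in
\cite[Thm.~3.5]{CF}. The proofs in \cite{PS2} and \cite{L} end by quoting it. The
basic method, which we keep, is that of Fedorov and Panin \cite{FP}: one modifies
the bundle along a divisor $Y$, finite and \'etale over $U$, so that it becomes
trivial on the closed fibres. For this the bundle must be trivial on $Y$ and on each
$\PP^1_u-Y_u$. The earlier proofs pass to simply connected groups, adapt $Y$ to the
parabolic subgroups of the groups $\bG_u$, arrange coprime degrees of points, and
lift the modification using results on Whitehead groups; see
\cite[\S\S2--6]{PS1}.

The new point here is to adapt the bundle to $Y$ instead. We take any connected
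$Y\subset\mathbb G_{m,U}$ that splits $\bG$, and pull $\cE$ back along a map that
fixes $0$ and $\infty$ and whose fibre over $1$ is a multiple of $Y$. Both
triviality conditions then hold automatically, and the element to be lifted is a
value of a cocharacter of a split group. All reductive groups and all residue fields
are handled at once. Self-maps of $\PP^1_U$ have been used for other purposes:
Fedorov \cite{F} uses $t\mapsto t^N$ to kill a class in the fundamental group,
which is also the role of our exponent $N$, and Liu \cite{L} uses maps with
prescribed fibres to extend bundles.

There are two further savings. The presentation theorems used in \cite{GP1} and
\cite{GL}, namely those of \cite{GP2} and \cite{C1}, are replaced by the classical
Bertini theorem over infinite fields. The Bruhat--Tits theory used in \cite{N},
\cite{Gu} and \cite{Z} is replaced by an argument of Alper, Halpern-Leistner and
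Heinloth \cite{AHH}.
\end{rem}

Apart from textbook material and one lifting property recalled in the proof of
Lemma~\ref{lem:graded}, we rely on three general facts about a reductive $U$-group
scheme $\bG$.

\begin{itemize}
\item[(F1)] $\bG$ splits over a finite \'etale cover of $U$
\cite[Exp.~XXIV, 4.1.5, 4.1.6]{SGA3}.
\item[(F2)] $\bG$ is a closed subgroup of some $\GL_{n,U}$, and $\GL_{n,U}/\bG$ is
affine; see \cite[Cor.~3.2]{Th} and \cite[Cor.~6.12]{CTS}.
\item[(F3)] Let $h\in R[t]$ be monic and let $B$ be the $h$-adic completion of
$R[t]$. Then $\bG$-bundles over $\PP^1_U$ are equivalent, by restriction, to triples
consisting of a bundle over $\PP^1_U-\{h=0\}$, a bundle over $B$ and an isomorphism
between them over $B[1/h]$ \cite[Lemma~2.2.11(b)]{BC}.
\end{itemize}

Section~\ref{s:lemmas} contains two elementary lemmas. Theorems~\ref{th:gille}
and~\ref{th:dedekind} are proved in Section~\ref{s:classical}, which a reader who
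accepts them may skip. Section~\ref{s:line} proves Theorem~\ref{th:line}, and
Section~\ref{s:end} proves Theorems~\ref{th:sections} and~\ref{th:main}.

\section{Two useful lemmas}\label{s:lemmas}

The first lemma is a form of Panin's device for finite residue fields; compare
\cite{P2} and \cite[\S6]{C1}.

\begin{lem}\label{lem:embed}
Let $Z$ be a finite $U$-scheme with a section $s$, such that $\Omega_{Z/U}$ is
locally generated by one element. Then there are a finite \'etale surjection
$Z'\to Z$, a section $s'\colon U\to Z'$ lifting $s$, and a closed $U$-embedding
$Z'\hookrightarrow\Aff^1_U$ that takes $s'$ to the zero section.
\end{lem}

\begin{proof}
Call a monic polynomial over a field \emph{good} if it is separable, has nonzero
constant term and, when the field is finite, is irreducible. Fix a large integer
$n$. By the Chinese remainder theorem there is a monic $q\in R[w]$ of degree $n-1$
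that is good at every closed point of $U$. Likewise there is a monic
$Q\in\cO(Z)[w]$ of degree $n$ that equals $wq$ on $s(U)$ and is good at every closed
point of $Z$ outside $s(U)$. Then $Z'=\{Q=0\}$ is a finite \'etale cover of $Z$,
and $w=0$ defines $s'$.

We claim that each $k(u)$-algebra $\cO(Z'_u)$ is generated by one element. Over a
perfect field, a finite algebra whose module of differentials is locally cyclic is a
product of algebras $k_i[z]/(z^{e_i})$, with the $k_i$ fields. So the claim holds
over the algebraic closure of $k(u)$. Since being a generator is a Zariski open
condition, this settles the case of infinite $k(u)$. If $k(u)$ is finite, then
$k_i[z]/(z^{e_i})\cong k(u)[t]/(p_i^{e_i})$ for any monic irreducible $p_i$ of degree
$[k_i:k(u)]$, and it suffices to choose the $p_i$ pairwise distinct. This is
possible for large $n$: the scheme $Z'_u$ has just one point more than $Z_u$, and
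all its points except $s'(u)$ have degree at least $n-1$.

Lift these generators to one element $\theta\in\cO(Z')$. By Nakayama's lemma
$\cO(Z')=R[\theta]$, and $\theta-s'^*\theta$ gives the embedding.
\end{proof}

Note that a closed subscheme of $\Aff^1_U$ that is finite and flat over $U$ is
defined by a monic polynomial, namely the characteristic polynomial of $t$.

\begin{cor}\label{cor:Y}
For a reductive $U$-group scheme $\bG$ there is a nonconstant monic $f\in R[t]$ with
$f(0)\in R^\times$ such that $Y=\{f=0\}$ is connected and \'etale over $U$, and
$\bG_Y$ is split.
\end{cor}

\begin{proof}
Let $U'\to U$ be a cover as in (F1). Apply Lemma~\ref{lem:embed} to $Z=U\sqcup U'$
with its obvious section, and let $Y$ be a connected component of $Z'$ lying over
$U'$. It is disjoint from the zero section.
\end{proof}

The second lemma and its proof are well known; see \cite[Prop.~9.6]{PSV} and
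\cite[\S2]{PS1}.

\begin{lem}\label{lem:rigid}
Let $\bG$ be a reductive $U$-group scheme. A $\bG$-bundle over $\PP^1_U$ that is
trivial on every closed fibre $\PP^1_u$ is pulled back from $U$.
\end{lem}

\begin{proof}
Embed $\bG$ in $\GL_{n,U}$ as in (F2). The associated vector bundle is trivial on
the closed fibres. Since $H^1(\PP^1_u,\cO)=0$, bases on these fibres lift to $n$
global sections, and these form a basis everywhere because $\PP^1_U$ is proper over
$U$. So the $\bG$-bundle is the pull-back of $\GL_{n,U}\to\GL_{n,U}/\bG$ along a
$U$-morphism $\PP^1_U\to\GL_{n,U}/\bG$. The target is affine, so this morphism
factors through $U$.
\end{proof}

\section{Proof of Theorems \ref{th:gille} and \ref{th:dedekind}}\label{s:classical}

Let $S=\bigoplus_{j\in\mathbb Z}S_j$ be one of the following graded rings:
\begin{itemize}
\item[(a)] $S_0[a,b]$, where $S_0$ is a field and $\deg a=\deg b=1$;
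\item[(b)] $S_0[a,b]/(ab-\pi)$, where $S_0$ is a complete DVR with uniformizer
$\pi$, and $\deg a=1$, $\deg b=-1$.
\end{itemize}
In both cases $\Sigma=\Spec S$ is a regular two-dimensional scheme with a
$\Gm$-action, and $\fn=(a,b)$ defines a fixed closed point $o$. The next lemma and
its proof come from \cite[\S2]{AHH} in case (b). For this approach to
Theorem~\ref{th:gille} see \cite[\S4.2]{W}.

\begin{lem}\label{lem:graded}
Let $\bG$ be a reductive $S_0$-group scheme. Every $\Gm$-equivariant $\bG$-bundle
$\cP$ over $\Sigma-o$ is equivariantly isomorphic to $P\times_{S_0}(\Sigma-o)$, where
$P$ is a $\bG$-bundle over $S_0$ on which $\Gm$ acts through a homomorphism
$\lambda\colon\Gm\to\Aut(P)$.
\end{lem}

\begin{proof}
By (F2), a $\bG$-bundle is a vector bundle together with a section of an associated
relatively affine scheme. The vector bundle extends across $o$, since reflexive
sheaves on $\Sigma$ are locally free. The section and the equivariant structure then
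extend by normality. So $\cP$ extends equivariantly to $\Sigma$.

The fibre $\cP_o$ is a $\bG$-bundle with a $\Gm$-action over the residue field of
$S_0$. It lifts to a pair $(P,\lambda)$ over $S_0$. Indeed, for a smooth affine group
over a complete Noetherian local ring, bundles and cocharacters lift from the residue
field \cite[Exp.~XXIV, 8.1; Exp.~IX, 7.3]{SGA3}. Write
$\Isom(P\times_{S_0}\Sigma,\cP)=\Spec C$. Then $C$ is a smooth graded $S$-algebra,
and we have a graded $S$-algebra map $C\to S/\fn$.

By smoothness, a graded $S$-algebra map $C\to S/\fn^i$ lifts to $S/\fn^{i+1}$. The
degree-preserving part of a lift is again an $S$-algebra map, because
$\fn^i/\fn^{i+1}$ has square zero. So there are compatible graded maps
$C\to S/\fn^i$ for all $i$. Now $S_j=\varprojlim_i(S/\fn^i)_j$ for every $j$. This
is clear in case (a); in case (b), $S_j$ is free of rank one over $S_0$ and the
ideals $\fn^i$ induce the $\pi$-adic topology on it. In the limit we get a graded
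$S$-algebra map $C\to S$, that is, an equivariant isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gille}]
Bundles over $\PP^1_k$ are the same as equivariant bundles over $\Aff^2_k-o$, so
case (a) applies. The fibre at any rational point is $P$, hence $P$ is trivial.
Thus $\lambda$ is a cocharacter of $\bG$ and the bundle is
$(\lambda^{\pm1})_*\cO(1)$.
\end{proof}

The next lemma is a variant of Harder's approximation argument \cite{H}, which is
also an ingredient of \cite{Gu}.

\begin{lem}\label{lem:approx}
Let $\bG$ be a reductive group over a field $L$ of characteristic zero, and let
$L_1,\dots,L_r$ be the completions of $L$ at inequivalent discrete valuations. For
any cocharacters $\lambda_i$ of $\bG_{L_i}$ and any $c_i\in L_i^\times$, the element
$(\lambda_i(c_i))_i$ lies in the closure of $\bG(L)$ in $\prod_i\bG(L_i)$.
\end{lem}

\begin{proof}
The closure is a subgroup, so it suffices to treat $(\lambda_1(c_1),1,\dots,1)$.
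Let $\bT$ be a maximal torus of $\bG_{L_1}$ containing the image of $\lambda_1$. Let
$\mathfrak g$ and $\mathfrak t$ be the Lie algebras of $\bG$ and $\bT$, and let
$\mathfrak t'\subset\mathfrak t$ be the dense open subset where no root vanishes.
The map $\bG_{L_1}\times\mathfrak t'\to\mathfrak g_{L_1}$,
$(g,\xi)\mapsto\Ad(g)\xi$, is smooth, hence open on $L_1$-points. Since
$\mathfrak g(L)$ is dense in $\mathfrak g(L_1)$, there are $g\in\bG(L_1)$ arbitrarily
close to $1$ such that $g\bT g^{-1}$ is the connected centralizer of an element of
$\mathfrak g(L)$. It suffices to treat these conjugates $g\lambda_1g^{-1}$, so we may
assume that $\bT$ is defined over $L$.

Then $\lambda_1$ is defined over a finite extension $L'$ of $L$ inside $L_1$.
Following $\lambda_1$ by the norm gives an $L$-morphism
$\nu\colon R_{L'/L}\Gm\to\bT$. The inclusion $L'\subset L_1$ singles out a factor
$L_1$ of the product of fields $\prod_i L'\otimes_LL_i$. The element equal to $c_1$
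in this factor and to $1$ in all others is sent by $\nu$ to
$(\lambda_1(c_1),1,\dots,1)$. By weak approximation for fields, it is a limit of
elements of $L'^\times$, and $\nu$ sends these into $\bG(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dedekind}]
Choose $\sigma\in\cG(L)$. Let $D_i\subset L_i$ be the completions of $D\subset L$ at
the maximal ideals, with uniformizers $\pi_i$. Consider case (b) with $S_0=D_i$. Take
the trivial bundle over $\{a\neq0\}$ and the pull-back of $\cG$ over $\{b\neq0\}$.
The intersection of these open sets lies over $L_i$, and we glue there by identifying
the unit section with $\sigma$. Apply Lemma~\ref{lem:graded} to the resulting
equivariant bundle.

The unit section becomes an equivariant map $\{a\neq0\}\to P$. Use its value at
$(1,\pi_i)$ to identify $P$ with $\bG_{D_i}$. Then $\lambda$ becomes a cocharacter
$\lambda_i$ of $\bG_{D_i}$, and the map becomes $(a,b)\mapsto\lambda_i(a)$.
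Restriction to the $D_i$-point $(\pi_i,1)$ now gives an isomorphism
$\cG_{D_i}\cong\bG_{D_i}$ that takes $\sigma$ to $\lambda_i(\pi_i)$. Thus
$\sigma\lambda_i(\pi_i^{-1})\in\cG(D_i)$.

As $\cG(D_i)$ is open in $\cG(L_i)$, Lemma~\ref{lem:approx} gives $g\in\bG(L)$ with
$\sigma g\in\cG(D_i)$ for all $i$. Since $\cG$ is affine, $\sigma g\in\cG(D)$.
\end{proof}

\section{Proof of Theorem \ref{th:line}}\label{s:line}

Put $\cE_1=\cE|_{1\times U}$. Twisting by $\cE_1$ is an equivalence between
$\bG$-bundles and bundles under the reductive group scheme $\Aut(\cE_1)$. So we may
assume that $\cE_1$ is trivial. By Theorem~\ref{th:gille}, for each closed point
$u\in U$ we have $\cE_u\cong\lambda_{u*}\cO(1)$ with a cocharacter $\lambda_u$ of
$\bG_u$.

\medskip\noindent
\textbf{Step 1: the pull-back.}
Take $f$ and $Y=\Spec R'$ from Corollary~\ref{cor:Y}. Fix a splitting of $\bG_Y$,
with maximal torus $\bT$ and coroot lattice $\Lambda\subset X_*(\bT)$. Let $N$ be
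the order of the torsion subgroup of $X_*(\bT)/\Lambda$, and put $m=N\deg f$. Since
$f$ is monic and $f(0)$ is a unit, the formula
\[
 \varphi(t)=\frac{t^m}{t^m-f(t)^N}
\]
defines a $U$-morphism $\varphi\colon\PP^1_U\to\PP^1_U$ with $\varphi(0)=0$,
$\varphi(\infty)=\infty$ and $\varphi^{-1}(1)=NY$. So it suffices to prove the
theorem for $\cF=\varphi^*\cE$. This bundle is trivial over $Y$, and
\begin{equation}\label{eq:fibre}
 \cF_u\cong\lambda_{u*}\cO(NY_u).
\end{equation}

\medskip\noindent
\textbf{Step 2: the modification.}
Since $R'$ is \'etale over $R$, the $f$-adic completion of $R[t]$ is $R'[[f]]$. By
smoothness, a section of $\cF$ over $Y$ lifts to a section $\tau$ over $R'[[f]]$. For
$g\in\bG(R'((f)))$, use (F3) to glue $\cF|_{\PP^1_U-Y}$ to the trivial bundle over
$R'[[f]]$, identifying $\tau g$ with the unit section. Call the result $\cF^g$. It
agrees with $\cF$ along $0\times U$ and $\infty\times U$. By Lemma~\ref{lem:rigid},
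it suffices to find $g$ such that every $\cF^g_u$ is trivial.

Let $y$ be a closed point of $Y$ over $u$, and put $F_y=k(y)((f))$. The line bundle
$\cO(NY_u)$ is generated by $1$ away from $Y_u$ and by $f^{-N}$ near $y$. So by
\eqref{eq:fibre} there is a section $\sigma_u$ of $\cF_u$ over $\PP^1_u-Y_u$ such
that, for every such $y$,
\[
 \sigma_u\,\lambda_u(f)^{-N}=\tau c_y\quad\text{with } c_y\in\bG(k(y)[[f]]).
\]
Put $g_y=c_y\lambda_u(f)^Nc_y^{-1}\in\bG(F_y)$, so that $\sigma_u=\tau g_yc_y$. If
$g$ reduces to $g_y$ for every $y$, then each $\sigma_u$ extends to a global section
of $\cF^g_u$. It remains to show that $(g_y)_y$ lies in the image $\Gamma$ of the
homomorphism
\[
 \bG(R'((f)))\longrightarrow\prod_y\bG(F_y),
\]
where $y$ runs over all closed points of $Y$.

\medskip\noindent
\textbf{Step 3: the lifting.}
Let $E_y\subset\bG(F_y)$ be the subgroup generated by the root subgroups of $\bT$.
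These are copies of $\mathbb G_a$ defined over $R'$, and $R'((f))\to\prod_yF_y$ is
surjective. Hence $\prod_yE_y\subset\Gamma$.

Since $\bG$ is split over the field $F_y$, each of its cocharacters is conjugate
under $\bG(F_y)$ to a cocharacter of $\bT$, and $\bG(F_y)=E_y\bT(F_y)$ by the Bruhat
decomposition. Applying this to $c_y\lambda_uc_y^{-1}$, we get
\[
 g_y=e_y\,\mu_y(f)^N\,e_y^{-1}
\]
with $e_y\in E_y$ and with $\mu_y\in X_*(\bT)$ conjugate to $\lambda_u$ over $F_y$.

A character $\chi$ of $\bT$ orthogonal to $\Lambda$ extends to $\bG_Y$. It turns the
base change of $\cE$ to $\PP^1_Y$ into a line bundle, whose degree on the fibre over
$y$ is $\langle\chi,\lambda_u\rangle=\langle\chi,\mu_y\rangle$. As $Y$ is connected,
this number does not depend on $y$. So if $\mu$ is one of the $\mu_y$, then every
$\mu_y-\mu$ is torsion modulo $\Lambda$, and therefore $N(\mu_y-\mu)\in\Lambda$.
Coroots map $F_y^\times$ into $E_y$, because $\mathrm{SL}_2(F_y)$ is generated by
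elementary matrices. Consequently
\[
 g_y\in E_y\,\mu(f)^N\,E_y\quad\text{for all } y.
\]
Since $\mu(f)^N$ belongs to $\bT(R'((f)))$, we conclude that $(g_y)_y\in\Gamma$.
\qed

\section{Proof of Theorems \ref{th:sections} and \ref{th:main}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{th:sections}]
Fix a closed embedding $X\subset\PP^n_U$. Every point of $X$ specializes to a point
of a closed fibre, so open conditions on closed subschemes of $X$ can be checked
along the closed fibres.

\medskip\noindent
\textbf{Case 1: $d=1$.}
By homogeneous prime avoidance, some hypersurface contains $(X-W)\cup x(U)$ and
contains no component of any $X_u$. It cuts out an effective Cartier divisor
$Z\subset X$ that is finite and flat over $U$. Being semi-local, $Z$ lies in an affine
open subscheme of $X$. Let $B$ be the completion of its coordinate ring along $Z$,
and let $J\subset B$ be the ideal of $Z$.

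Apply Lemma~\ref{lem:embed} to $\Spec B/J^2$ and the section $x$. Lift the resulting
cover to a finite \'etale $B$-algebra $B'$, which is complete for the invertible
ideal $I=JB'$. Lifting also the coordinate, we get a map $R[t]\to B'$ that is
surjective modulo $I^2$, and a lift $x'\colon B'\to R$ of $x$ that kills $I$ and $t$.

Since $B'/I$ is finite and flat over $R$, it equals $R[t]/(h)$ with $h$ monic.
Surjectivity modulo $I^2$ gives $I=hB'+I^2$, so $I=hB'$ by Nakayama's lemma. In
particular $h$ is not a zero divisor in $B'$, and $R[t]\to B'$ is bijective on the
graded pieces of the $h$-adic filtrations. Thus $B'$ is the $h$-adic completion of
$R[t]$, and $x'$ is the zero section.

The pull-back of $\cG$ to $B'$ is trivial over $B'[1/h]$, because $X-Z\subset W$.
Using (F3), glue it to the trivial bundle over $\PP^1_U-\{h=0\}$. We obtain a bundle
over $\PP^1_U$ that is $x^*\cG$ along $0\times U$ and is trivial along
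$\infty\times U$. By Theorem~\ref{th:line}, $x^*\cG$ is trivial.

\medskip\noindent
\textbf{Case 2: all the fields $k(u)$ are infinite.}
We use induction on $d$, so let $d\geq2$. The quadrics through $x(u)$ define an
immersion of $\PP^n_u-x(u)$ into a projective space, and their differentials span the
cotangent space at $x(u)$. By Bertini's theorem \cite[Thm.~I.6.3]{J}, a general such
quadric is therefore transversal to $X_u$. It also contains no component of
$X_u-W_u$ of positive dimension.

Choose such a quadric over each $k(u)$, and lift them to one quadric
$H\subset\PP^n_U$ containing $x(U)$. Then $X\cap H$ is smooth of pure relative
dimension $d-1$, and the complement of $W$ in each of its closed fibres has dimension
at most $d-2$. The induction hypothesis applies to $X\cap H$ and its section $x$.

\medskip\noindent
\textbf{Case 3: the general case.}
Let $R(z)$ be the Nagata ring, obtained from $R[z]$ by inverting all polynomials that
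are nonzero over every $k(u)$; it is used in a similar way for quadratic forms in
\cite{Tu}. It is a regular semi-local domain with the infinite residue fields
$k(u)(z)$. By Case~2, the bundle $x^*\cG$ becomes trivial over $R(z)$, hence over
$R[z][1/q]$ for one such polynomial $q$. So the pull-back of $x^*\cG$ to $\PP^1_U$ is
trivial over an open subscheme that is dense in every closed fibre. By Case~1, its
restriction to the zero section is trivial. This restriction is $x^*\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The semi-local ring of $X$ at the generic points of $X_v$ is a Dedekind domain with
fraction field of characteristic zero. By Theorem~\ref{th:dedekind}, $\cG$ is trivial
over this ring, hence over an open subscheme $W\subset X$ that is dense in both
fibres of $X\to V$. Let $R$ be the semi-local ring of the given points and
$U=\Spec R$. Apply Theorem~\ref{th:sections} to the $U$-scheme $X\times_VU$, its open
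subscheme $W\times_VU$, the pull-back of $\cG$ from the first factor, and the diagonal
section. It shows that $\cG|_U$ is trivial.
\end{proof}

\end{document}
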